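\documentclass[12pt,a4paper,leqno]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}
\usepackage{tikz}

\theoremstyle{change}
{\theorembodyfont{\slshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}}
{\theorembodyfont{\rmfamily}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}}

\newcommand{\pf}{\noindent{\bf Proof.}\enspace}
\newcommand{\epf}{\quad$\square$\bigskip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\med}{med}

\begin{document}

\begin{center}
{\LARGE\bf Illumination of Space}

\medskip

{\LARGE\bf by the Cones of a Fan}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}\noindent
We consider the problem of moving the maximal cones of a complete fan to
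prescribed points, one cone to each point, so that they still cover space.
A fan is universal if this can be done for every set of points. Jaume and
Rote proved that recursively regular fans are universal. They asked about
the converse and about the complexity of the covering problem. We answer
both questions in every dimension at least three: there are universal
simplicial fans which are not recursively regular, and the covering problem
is NP-complete.
\end{abstract}

\section*{Introduction}

Let $\Delta$ be a complete fan in $\RR^d$ with maximal cones
$C_1,\dots,C_n$, and think of these cones as floodlights which may be
translated but not rotated. A {\it covering assignment} for a set of $n$
points is a numbering $p_1,\dots,p_n$ of these points such that the cones
$p_i+C_i$ cover $\RR^d$. The fan is {\it universal} if every set of $n$
points has a covering assignment.

By a theorem of Galperin and Galperin \cite{GG}, regular fans, that is,
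normal fans of polytopes, are universal. This includes all complete fans in
the plane (see also \cite{Bo}), and Rote \cite{Ro} gave a proof by optimal
matchings. From dimension three on there are fans which are not universal.
The strongest results known to us are due to Jaume and Rote \cite{JR}. They
proved that a fan is universal if it is {\it recursively regular}, which
means that it arises by iterated regular subdivision of cones. They also
proved that the absence of cycles in the visibility relations is necessary
for universality, but not sufficient.

In the concluding section of \cite{JR}, recursive regularity is proposed as
a candidate for a characterization of the universal fans. We show that it
is not one (see Theorem \ref{main}):

\medskip

{\it For every $d\ge3$ there is a complete rational simplicial fan in
$\RR^d$ which is universal but not recursively regular.}

\medskip

The fan is explicit, and for $d=3$ it has ten rays. The positive results
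quoted above come from convex piecewise linear functions, whose linear
pieces serve as the costs of a matching problem. Our fan has a convex part
on which all such functions are linear. Their role is taken over by a
nonlinear family of parallel displacements of the walls, and optimization
is replaced by a degree argument (see Section 2). For other uses of topology
in illumination problems see \cite{Zi}.

The second question of \cite{JR} is how hard it is to decide, in dimension
greater than two, whether a given fan and a given point set have a covering
assignment. Here we obtain (see Theorem \ref{np}):

\medskip

{\it For every fixed $d\ge3$ it is NP-complete to decide whether a covering
assignment exists.}

\medskip

Both statements are sharp with respect to the dimension, since in the plane
a covering assignment always exists. A different problem, the illumination
of a planar wedge by floodlights which may be rotated, was shown to be
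NP-complete in \cite{Ca}. We do not obtain a characterization of the
universal fans to replace the one refuted here.

\section{Universal Fans}

We begin by fixing the terminology. A {\it fan} in $\RR^d$ is a finite
polyhedral complex of convex cones, which need not be pointed. Its support
$|\Delta|$ is always assumed to be convex and of dimension $d$. The cones of
dimension $d$ are the {\it cells}. Two cells $C_i$, $C_j$ are {\it adjacent},
written $i\sim j$, if they have a common facet, and this facet is then
called a {\it wall}. For each wall we choose nonzero linear forms
$f_{ij}=-f_{ji}$ which vanish on it, with $f_{ij}\le0$ on $C_i$. If $\Delta$
is complete, then
$$C_i=\{x\in\RR^d;\ f_{ij}(x)\le0 \text{ for all } j\sim i\}.$$

A fan is {\it regular} if its cells are the maximal domains of linearity of
a convex function on its support. Following \cite{JR}, a fan $\Delta$ is
{\it recursively regular} if it is regular, or if it refines a regular fan
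$\Delta'$ with at least two cells and induces a recursively regular fan on
each cell of $\Delta'$.

It is convenient to replace the given points $p_i$ by $q_i:=-p_i$. So, for a
complete fan, we say that $(q_1,\dots,q_n)$ is {\it covering} if for every
$x\in\RR^d$ there is an $i$ with $x+q_i\in C_i$. The following necessary
condition is taken from \cite{JR}.

\begin{remark}\label{overlap}
If $(q_1,\dots,q_n)$ is covering, then $f_{ij}(q_i)\le f_{ij}(q_j)$ for all
$i\sim j$.
\end{remark}

\pf Otherwise there is a $y$ with $f_{ij}(y+q_i)>0>f_{ij}(y+q_j)$. Take $w$
in the relative interior of the wall and put $x:=y+sw$. Then
$x+q_i\notin C_i$ and $x+q_j\notin C_j$. No other cell $C_k$ contains $w$,
so for large $s$ we also have $x+q_k\notin C_k$. \epf

To handle subdivisions, we need a variant of universality which allows
several points per cell and does not require the fan to be complete.

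\begin{definition}\label{strong}
A fan with cells $C_1,\dots,C_n$ is {\it strongly universal} if the
following holds for all positive integers $m_1,\dots,m_n$. Every family $Q$
of $m_1+\dots+m_n$ points of $\RR^d$, repetitions allowed, can be divided
into subfamilies $Q_i$ of sizes $m_i$ such that for every $x\in\RR^d$ there
is an $i$ with
$$f_{ij}(x+q)\le0\qquad\text{for all } q\in Q_i \text{ and all } j\sim i.$$
\end{definition}

A complete strongly universal fan is universal, as one sees by taking all
$m_i=1$. The next example and proposition restate in this language the
arguments behind the results of \cite{Ro} and \cite{JR}; compare also
\cite{AHA}.

\begin{example}\label{regular}
Every regular fan is strongly universal. Indeed, let $v_i$ be the linear
form which agrees on $C_i$ with a convex function defining the fan. For
$i\sim j$, the form $v_j-v_i$ is a positive multiple of $f_{ij}$. Divide $Q$
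so that $\sum_i\sum_{q\in Q_i}v_i(q)$ is maximal. Duality for the
transportation problem provides numbers $\varphi_i$ with
$$v_i(q)-\varphi_i\ \ge\ v_j(q)-\varphi_j
\qquad\text{for all } i,j \text{ and all } q\in Q_i.$$
Given $x$, choose $i$ such that $v_i(x)+\varphi_i$ is maximal. Then
$v_i(x+q)\ge v_j(x+q)$ for all $j$ and all $q\in Q_i$.
\end{example}

\begin{proposition}\label{refine}
Suppose that $\Delta$ refines a strongly universal fan $\Delta'$ and induces
a strongly universal fan on each cell of $\Delta'$. Then $\Delta$ is
strongly universal.
\end{proposition}

\pf Give each cell of $\Delta'$ the sum of the numbers $m_i$ of the cells of
$\Delta$ which it contains. Divide $Q$ among the cells of $\Delta'$ as in
Definition \ref{strong}, and then divide each part among the cells of the
induced fan. For a given $x$, the first division singles out a cell $C'$ of
$\Delta'$, and the second one a cell $C_i\subset C'$. Every wall of $C_i$
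either lies in a wall of $C'$ or is a wall of the fan induced on $C'$. In
both cases the required inequality holds for all $q\in Q_i$. \epf

In particular, recursively regular fans are strongly universal. The converse
fails, and so does its analogue for universal fans:

\begin{theorem}\label{main}
For every $d\ge3$ there is a complete rational simplicial fan in $\RR^d$
which is strongly universal, and hence universal, but not recursively
regular. For $d=3$ there is such a fan with ten rays and sixteen cells.
\end{theorem}

The proof is given in the next section. It is based on the following
subdivision of a trapezoid.

\begin{example}\label{six}
Let $1\le\alpha\le2$. Use coordinates $(x,y,t)$ on $\RR^3$, and consider in
the plane $t=1$ the point $O=(0,0)$ and the points
$$\begin{array}{llll}
U=(1,1), & U'=(1,-1), & V=(-1,1), & V'=(-1,-1),\\[2pt]
A=(2,2+\alpha), & A'=(2,-3), & B=(-2,3), & B'=(-2,-3).
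\end{array}$$
The trapezoid $ABB'A'$ is subdivided by the six convex polygons
$$\begin{array}{lll}
E=OUU', & E^*=UAA'U', & N=OUABV,\\[2pt]
W=OVV', & W^*=VBB'V', & S=OU'A'B'V'.
\end{array}$$
Let $\Gamma_\alpha$ be the fan of cones over these polygons. Let $\Theta$ be
the simplicial refinement of $\Gamma_2$ given by the diagonals $UV$, $UB$,
$U'A$, $V'B$, $OA'$ and $OB'$, which are dashed in the picture.

\begin{center}
\begin{tikzpicture}[x=1.7cm,y=0.85cm,font=\small]
\draw (2,4)--(-2,3)--(-2,-3)--(2,-3)--cycle;
\draw (1,1)--(-1,-1)--(-1,1)--(1,-1)--cycle;
\draw (1,1)--(2,4) (1,-1)--(2,-3) (-1,1)--(-2,3) (-1,-1)--(-2,-3);
\draw[dashed] (1,1)--(-1,1) (1,1)--(-2,3) (1,-1)--(2,4) (-1,-1)--(-2,3)
 (0,0)--(2,-3) (0,0)--(-2,-3);
\node[above] at (0,0.05) {$O$};
\node[above] at (0.92,1.1) {$U$};  \node[right] at (1,-0.9) {$U'$};
\node[above] at (-0.9,1) {$V$};    \node[left] at (-1,-0.95) {$V'$};
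\node[right] at (2,4) {$A$};       \node[right] at (2,-3) {$A'$};
\node[left] at (-2,3) {$B$};       \node[left] at (-2,-3) {$B'$};
\node at (0.65,0) {$E$};   \node at (1.65,0) {$E^*$};
\node at (-0.65,0) {$W$};  \node at (-1.65,0) {$W^*$};
\node at (0.3,2.6) {$N$};  \node at (0,-2) {$S$};
\end{tikzpicture}
\end{center}
\end{example}

\begin{proposition}\label{rigid}
Every convex function on $|\Theta|$ which is linear on each cell of $\Theta$
is linear.
\end{proposition}

\pf We use Maxwell's equilibrium conditions. Restrict the function to the
plane $t=1$. For an interior edge $PP'$, let $\omega_{PP'}\ge0$ be the jump
of the normal derivative across the edge, divided by its length. The jumps
of the gradient around an interior vertex $P$ add up to zero, and so
$$\sum_{P'}\omega_{PP'}\,(P'-P)=0.$$
Applying suitable linear forms to these equations gives
$$\begin{array}{ccrcl}
\text{vertex} & \text{form} & & & \\[2pt]
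U  & 3x-y & 2\omega_{UU'} &=& 2\omega_{OU}+6\omega_{UV}+11\omega_{UB},\\
U' & 2x+y & \omega_{OU'}  &=& 2\omega_{UU'}+7\omega_{U'A},\\
O  & x-y  & 2\omega_{OV}  &=& 2\omega_{OU'}+5\omega_{OA'}+\omega_{OB'},\\
V  & 2x+y & 2\omega_{VV'} &=& \omega_{OV}+4\omega_{UV},\\
V' & 2x-y & \omega_{OV'}  &=& 2\omega_{VV'}+6\omega_{V'B},\\
O  & x+y  & 2\omega_{OU}  &=& 2\omega_{OV'}+\omega_{OA'}+5\omega_{OB'}.
\end{array}$$
Consequently
$$2\omega_{OU}\le2\omega_{UU'}\le\omega_{OU'}\le\omega_{OV}
\le2\omega_{VV'}\le\omega_{OV'}\le\omega_{OU},$$
and all the weights in the table vanish. The only remaining interior edges
are $UA$, $U'A'$, $VB$ and $V'B'$. Their weights vanish by the equilibrium
at $U$, $U'$, $V$ and $V'$. \epf

\section{Displacement of the Walls}

In this section we prove that $\Gamma_2$ is strongly universal and deduce
Theorem \ref{main}. In Example \ref{regular}, the numbers $\varphi_i$ move
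the walls parallel to themselves, and the argument works because both this
displacement and its opposite leave no gap. We shall find enough
displacements with this property for $\Gamma_\alpha$.

Consider the linear forms
$$X:=y-x,\qquad Y:=-y-x,\qquad R:=x-t,\qquad L:=-x-t.$$
The first three are coordinates on $\RR^3$, and $L=X+Y+R$. For
$b=(b_1,\dots,b_6)\in\RR^6$ put
$$\begin{array}{lll}
X_1:=X-b_1, & Y_1:=Y-b_2, & R_1:=R-b_3,\\[2pt]
X_2:=X-b_4, & Y_2:=Y-b_5, & L_2:=L-b_6.
\end{array}$$

\begin{definition}\label{displaced}
For each cell $i$ of $\Gamma_\alpha$, the {\it displaced cell}
$D_i(\alpha,b)\subset\RR^3$ is the set on which all the affine functions in
the corresponding row are nonpositive:
$$\begin{array}{lllll}
E:   & X_1,  & Y_1,            & R_1, & \\
E^*: & -R_1, & X_1-\alpha R_1, & Y_1-R_1, & \\
W:   & -X_2, & -Y_2,           & L_2, & \\
W^*: & -L_2, & -Y_2-L_2,       & -X_2-L_2, & \\
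N:   & -X_1, & \alpha R_1-X_1, & Y_2, & Y_2+L_2,\\
S:   & -Y_1, & R_1-Y_1,        & X_2, & X_2+L_2.
\end{array}$$
\end{definition}

For $b=0$, the functions in row $i$ are the forms $f_{ij}$ of the walls of
the cell $i$ of $\Gamma_\alpha$. All entries are linear in the point and in
$b$ jointly. Hence
\begin{equation}\label{add}
q\in D_i(\alpha,b),\quad z\in D_i(\alpha,-b)
\quad\Longrightarrow\quad f_{ij}(z+q)\le0\ \text{ for all } j\sim i.
\end{equation}

Write $\med$ for the median of three numbers, and set
$$\xi:=b_4-b_1,\qquad \eta:=b_5-b_2,\qquad \zeta:=b_6-b_1-b_2-b_3,\qquad
\mu:=\med\Big(0,\ \frac{\eta+\zeta}{3+\alpha},\ \eta\Big).$$
The displacements we use are those on the piecewise linear hypersurface
$$H_\alpha:=\{b\in\RR^6;\ \xi=\eta+(\alpha-1)\mu\}.$$
Since $\mu$ is an odd function of $b$, we have $H_\alpha=-H_\alpha$. The set
$H_1$ is a linear subspace of dimension five. As $\eta$ and $\mu$ do not
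depend on $b_4$, adding $(\alpha-1)\mu$ to the coordinate $b_4$ defines a map
$\pi_\alpha:H_1\to H_\alpha$, continuous in $(\alpha,b)$.

\begin{theorem}\label{gamma}
The fan $\Gamma_2$ is strongly universal.
\end{theorem}

\pf Let $Q$ and the six numbers $m_i$ be given, and let $M$ be their sum.
By Lemma \ref{cover} below, the displaced cells cover $\RR^3$ whenever
$b\in H_\alpha$. In view of (\ref{add}) and $H_2=-H_2$, it therefore
suffices to find $b\in H_2$ and a division of $Q$ with $|Q_i|=m_i$ and
$Q_i\subset D_i(2,b)$. As in Gale's treatment of assignment markets
\cite{Ga}, we obtain a fractional solution by topology and then round it.

Fix $0<\varepsilon\le1$. For $\alpha\in[1,2]$, $b\in H_1$ and $q\in Q$, let
$e_{qi}$ be the largest value at $q$ of the functions which define
$D_i(\alpha,\pi_\alpha b)$. By Lemma \ref{cover} we have
$\min_ie_{qi}\le0$. So, with $s^+:=\max(s,0)$, the weights
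$$w_{qi}:=\frac{(\varepsilon-e_{qi})^+}{\sum_j(\varepsilon-e_{qj})^+}$$
are defined and continuous in $(\alpha,b)$. Let $Z\subset\RR^6$ be the
subspace of vectors with coordinate sum zero, and put
$$F_\alpha:H_1\to Z,\qquad
F_\alpha(b):=\Big(\sum_{q\in Q}w_{qi}-m_i\Big)_i.$$

The zeros of these maps are bounded independently of $\alpha$ and
$\varepsilon$. Indeed, since $m_i>0$, at a zero the following holds:
\begin{equation}\label{meet}
\text{for every $i$ there is a $q\in Q$ with $e_{qi}<1$.}
\end{equation}
Each of $X_1,Y_1,R_1,X_2,Y_2,L_2$ occurs with both signs in Definition
\ref{displaced}. So (\ref{meet}) bounds all coordinates of $\pi_\alpha b$ in
terms of $Q$. These agree with the coordinates of $b$ except for $b_4$, and
$b_4=b_1+b_5-b_2$ on $H_1$.

Thus on a large ball in $H_1$ the maps $F_1$ and $F_2$ have the same degree
with respect to $0$. To compute it, introduce linear forms $v_i$ and numbers
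$\varphi_i$ by
$$\begin{array}{c|cccccc}
i & E & E^* & N & S & W & W^*\\ \hline
v_i & 0 & R & X & Y & X+Y & X+Y+L\\
\varphi_i & 0 & b_3 & b_1 & b_2 & b_1+b_5 & b_1+b_5+b_6 .
\end{array}$$
On $H_1$ we have $b_1+b_5=b_2+b_4$. Using this, one sees that the functions
defining $D_i(1,b)$ are the differences $(v_j-\varphi_j)-(v_i-\varphi_i)$
with $j\sim i$. Let $e'_{qi}\ge e_{qi}$ be the maximum of these differences
at $q$ over all six indices $j$. Then $\min_ie'_{qi}=0$, and we can form
weights $w'_{qi}$ and a map $F':H_1\to Z$ as before. A zero of a convex
combination of $F_1$ and $F'$ again satisfies (\ref{meet}). So $F_1$ and
$F'$ have the same degree.

If $w'_{qi}>0$, then $\varphi_i\le\min_j\varphi_j+c$, where $c$ depends only
on $Q$. Let $\bar\varphi$ be the orthogonal projection of
$\varphi=(\varphi_i)$ to $Z$. As all $m_i\ge1$, we obtain
$$\langle F'(b),\bar\varphi\rangle=\langle F'(b),\varphi\rangle
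\ \le\ Mc-\big(\max_j\varphi_j-\min_j\varphi_j\big).$$
The map $b\mapsto\bar\varphi$ is a linear isomorphism from $H_1$ to $Z$, so
the right hand side is negative for large $b$. On a large sphere, $F'$ is
therefore homotopic without zeros to the isomorphism
$b\mapsto-\bar\varphi$. Hence the degree is $\pm1$, and $F_2$ has a zero.

Now let $\varepsilon$ tend to zero, and pass to a subsequence along which
the zeros and the weights converge. This gives $b\in H_2$ and a nonnegative
matrix $(w_{qi})$ with row sums $1$ and column sums $m_i$, such that
$w_{qi}=0$ unless $q\in D_i(2,b)$. The matrices with these properties form a
face of a transportation polytope with integral margins. A vertex of this
face is integral, and it is the required division of $Q$. \epf

It remains to show that our displacements leave no gaps:

\begin{lemma}\label{cover}
For $1\le\alpha\le2$ and $b\in H_\alpha$, the six sets $D_i(\alpha,b)$ cover
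$\RR^3$.
\end{lemma}

\pf Put
$$g_1:=X_1-\alpha R_1^+,\quad h_1:=Y_1-R_1^+,\quad
g_2:=-Y_2-L_2^+,\quad h_2:=-X_2-L_2^+.$$
Then, omitting $(\alpha,b)$ from the notation,
$$\begin{array}{ll}
D_E\cup D_{E^*}=\{g_1\le0,\ h_1\le0\},\quad & D_N=\{g_1\ge0,\ g_2\ge0\},\\[2pt]
D_W\cup D_{W^*}=\{g_2\le0,\ h_2\le0\}, & D_S=\{h_1\ge0,\ h_2\ge0\}.
\end{array}$$
Suppose that a point $z$ lies in none of these sets. If $g_1(z)>0$, we
conclude successively that $g_2<0$, $h_2>0$ and $h_1<0$ at $z$. Otherwise
$h_1(z)>0$, and then $h_2<0$, $g_2>0$ and $g_1<0$ at $z$. In either case,
\begin{equation}\label{signs}
g_1(z),\ \ h_2(z),\ \ -h_1(z),\ \ -g_2(z)
\quad\text{are nonzero and have the same sign.}
\end{equation}
In particular, one of the two functions
\begin{equation}\label{sums}
g_1+h_2=\xi-\alpha R_1^+-L_2^+,\qquad h_1+g_2=\eta-R_1^+-L_2^+
\end{equation}
is positive at $z$. If $\eta\le0$, then $\mu\le0$ and $\xi\le0$, so this is
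impossible. Thus $\eta>0$.

Next we find a common zero $w$ of $g_1,h_1,g_2,h_2$. Put
$\sigma:=\eta+\zeta$ if this number is negative, and $\sigma:=\mu$
otherwise. Then $\sigma^+=\mu$. Let $w$ be the point with
$$R_1(w)=\sigma,\qquad X_1(w)=\alpha\mu,\qquad Y_1(w)=\mu.$$
Clearly $g_1(w)=h_1(w)=0$. The value $L_2(w)=\sigma+(1+\alpha)\mu-\zeta$
equals
$$\begin{array}{ll}
\eta & \text{if } \eta+\zeta<0,\\
\eta-\mu & \text{if } 0\le\eta+\zeta\le(3+\alpha)\eta,\\
(2+\alpha)\eta-\zeta\quad & \text{if } \eta+\zeta>(3+\alpha)\eta.
\end{array}$$
In the first case $\mu=0$. In the last case $\mu=\eta$ and $L_2(w)<0$. So
always $L_2(w)^+=\eta-\mu$. Now (\ref{sums}) and the equation of $H_\alpha$
give $g_2(w)=h_2(w)=0$.

Let $u:=R_1(z)^+-R_1(w)^+$ and $u':=L_2(z)^+-L_2(w)^+$, and put
$\delta:=z-w$. The four numbers in (\ref{signs}) are
$$X(\delta)-\alpha u,\qquad -X(\delta)-u',\qquad
u-Y(\delta),\qquad Y(\delta)+u'.$$
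Adding the first two and the last two, we see that $\alpha u+u'$ and $u+u'$
are nonzero and of opposite signs. Hence $u$ and $-u'$ are nonzero and have
the same sign. Moreover $X(\delta)$ lies between $\alpha u$ and $-u'$, and
$Y(\delta)$ lies between $u$ and $-u'$. So $X(\delta)$ and $Y(\delta)$ have
this sign too. The same holds for $R(\delta)$ and $-L(\delta)$, because
$s\mapsto s^+$ is nondecreasing. This contradicts $X+Y+R-L=0$. \epf

\noindent{\bf Proof of Theorem \ref{main}.}\enspace
The pyramid over the trapezoid $ABB'A'$ with apex $(0,0,-1)$ contains the
origin in its interior. So the cones over its faces form a complete regular
fan with five cells, one of which is $|\Theta|$. Let $\Delta$ be obtained by
replacing this cell with $\Theta$. The boundary of the trapezoid is not
subdivided, so $\Delta$ is a complete rational simplicial fan. It has ten
rays and $12+4$ cells.

On each cell of $\Gamma_2$ the fan $\Theta$ induces a regular fan. In fact,
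the diagonals of that cell do not cross, and the sum of the absolute values
of linear forms vanishing on them is a defining convex function. By Theorem
\ref{gamma}, Example \ref{regular} and Proposition \ref{refine}, first
$\Theta$ and then $\Delta$ are strongly universal.

For $d\ge3$ let $\Delta_d$ be the product of $\Delta$ with the fan of
orthants in $\RR^{d-3}$. It refines the regular fan with the cells
$\RR^3\times\tau$, where $\tau$ runs through the orthants. The fan induced
on such a cell has the same wall forms as $\Delta$, and so it is strongly
universal. By Proposition \ref{refine}, $\Delta_d$ is strongly universal.

Finally, fix an orthant $\tau$, and let $\Theta_d$ be the subfan with the
cells $C\times\tau$, where $C$ is a cell of $\Theta$. Consider a convex
function on $|\Theta_d|$ which is linear on the cells. Its linear pieces on
adjacent cells differ by a multiple of a wall form of $\Theta$. Restricting
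to $\RR^3\times\{0\}$ and using Proposition \ref{rigid}, we see that these
multiples vanish. So the function is linear.

It follows that no recursively regular fan contains $\Theta_d$. Otherwise
take one with as few cells as possible. By what we have just seen, it is not
regular, and each of its regular coarsenings has a cell containing
$|\Theta_d|$. The definition of recursive regularity then yields a smaller
example. In particular, $\Delta_d$ is not recursively regular. \epf

\section{Complexity of the Covering Problem}

We now turn to the decision problem. Its input is a complete rational fan in
$\RR^d$, given by the inequalities of its cells, together with as many
distinct rational points as there are cells. Jaume and Rote \cite{JR}
observed that a cycle in a visibility relation obstructs universality. We
shall use many such cycles, all of the following classical twisted kind.

\begin{example}\label{ring}
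Identify the plane $t=1$ with $\CC$. Let $P$ be a convex polygon with the
origin in its interior, and with vertices $z_1,\dots,z_N$ in
counterclockwise order, indexed modulo $N$. Put
$\lambda:=(1+\theta\sqrt{-1})/2$. For small $\theta>0$, the region between
$P$ and $\lambda P$ is subdivided by the $N$ convex quadrilaterals with
vertices $z_j,z_{j+1},\lambda z_{j+1},\lambda z_j$. Given $a\le N$, cut the
first $a$ of them along the diagonal from $z_j$ to $\lambda z_{j+1}$. We
call the resulting $N+a$ cells a {\it ring}, and the segments which separate
them its {\it spokes}.

Direct all spokes from $P$ towards $\lambda P$. For small $\theta>0$ both
$\det(z_j,\lambda z_j)$ and $\det(z_j,\lambda z_{j+1})$ are positive. So the
origin lies strictly to the left of the line of every possible spoke. For
small $\kappa\in(0,1/2)$, the same is true of the whole polygon
$2\kappa\lambda P$.

Each cell $C_i$ of the ring lies to the right of exactly one of its two
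spokes. Call the cell $C_j$ on the other side of this spoke its
{\it successor}. Then
\begin{equation}\label{left}
f_{ij}>0\quad\text{on } 2\kappa\lambda P,
\end{equation}
and passing to successors leads once around the ring.
\end{example}

By Remark \ref{overlap}, points on the $t$-axis which are assigned to the
cells of a ring in a covering assignment must coincide. So a ring behaves
like an indivisible item in a packing problem. In dimension three the rings
around one axis are nested, and the main task is to make them independent
of each other. We do this by separating them with cells which are forced to
take very distant points.

\begin{theorem}\label{np}
For every fixed $d\ge3$ it is NP-complete to decide whether a complete
rational fan in $\RR^d$ and a set of rational points have a covering
assignment. For $d=3$ this holds even for pointed fans.
\end{theorem}

\pf A given assignment is checked by testing one point in each open region
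of the arrangement of the facet hyperplanes of the translated cells. For
fixed $d$ this takes polynomial time, so the problem is in NP. For hardness
it suffices to treat $d=3$, since we may multiply all cones by $\RR^{d-3}$.

We reduce from {\sc 3-Partition}. One is given positive integers
$a_1,\dots,a_k$ and $B$ with $k=3m$ and $\sum a_r=mB$, and asks whether the
indices can be divided into $m$ triples, each of sum $B$. This problem is
NP-complete even if all numbers are written in unary \cite{GJ}.

\bigskip

{\it The fan.}\enspace Put $N:=mB+3$. Let $P$ be the convex hull of the
points $(j,j^2)$, $1\le j\le N$, translated so that the mean of its vertices
is the origin. Choose $\lambda$ and $\kappa$ as in Example \ref{ring}, and
put $P_r:=(\kappa\lambda)^{r-1}P$. For $1\le r\le k$ let the $r$-th ring be
the image of the ring with $N+a_r$ cells under multiplication by
$(\kappa\lambda)^{r-1}$. It fills the region between $P_r$ and
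$\lambda P_r$.

The cells of $\Delta$ are the cones over the cells of these rings, together
with the following cones, which we call {\it spacers}. Those of level $1$
are spanned by an edge of $P_1$ and the vector $(0,0,-1)$. For
$2\le r\le k$, those of level $r$ are the cones over the $N$ trapezoids
between corresponding edges of $P_r$ and
$\kappa^{-1}P_r=\lambda P_{r-1}$. The cone over $\lambda P_k$ is the only
spacer of level $k+1$. This defines a complete pointed fan, and each of its
rays lies in a spacer.

\bigskip

{\it The points.}\enspace A spacer $T$ of level $r\le k$ contains exactly
one edge of $P_r$, its {\it base}. In the plane $t=1$, let $c(T)$ be $\rho$
times the midpoint of the base. Here $\rho\in(1,2)$ is so close to $1$ that
$c(T)$ lies strictly on the inner side of all the other edges of $P_r$. For
the spacer of level $k+1$ put $c(T):=(0,0,1)$. In all cases $c(T)$ is an
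interior point of $T$.

Number the spacers $T_1,\dots,T_h$ so that their levels do not increase, and
put $c_j:=c(T_j)$. For a large number $\Omega$, the set $Q$ consists of the
{\it distant points} $\Omega^jc_j$, $1\le j\le h$, and the {\it near points}
$$(\nu/\Omega,\,0,\,l),\qquad 1\le\nu\le3N+B,\quad 1\le l\le m.$$
We call $l$ the {\it height} of a near point. For $\Omega>m$ all these
points are distinct. There are $m(3N+B)=\sum_r(N+a_r)$ near points, as many
as there are cells in the rings. We claim that, for all sufficiently large
$\Omega$, the set $Q$ has a covering numbering if and only if the instance
of {\sc 3-Partition} is solvable.

\bigskip

{\it From a covering to a partition.}\enspace Suppose that a covering
numbering is given. We show by descending induction on $j$ that
$\Omega^jc_j$ is assigned to $T_j$. Assume this for the indices greater than
$j$, and call the cells other than $T_{j+1},\dots,T_h$ {\it free}. Let $r$
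be the level of $T_j$. We first check that every free cell $C\ne T_j$ has a
free neighbour such that the form $f$ of their common wall, taken
nonpositive on $C$, satisfies $f(c_j)>0$. There are three cases, of which
only the first occurs for $r=k+1$.

\begin{enumerate}
\item $C$ belongs to the $r'$-th ring, where $r'<r$. Then
$c_j\in2P_{r'+1}$, and by (\ref{left}) we can take the successor of $C$.
\item $C$ is another spacer of level $r$. Then we take the cell of the
$r$-th ring on the other side of the base of $C$.
\item $C$ lies over $P_r$. Since $c_j\notin C$, some wall of $C$ has
$f(c_j)>0$. If this wall lies over an edge of $P_r$, then that edge is the
base of $T_j$, and the neighbour is $T_j$. Otherwise the neighbour also lies
over $P_r$, and so it is free.
\end{enumerate}

If $\Omega^jc_j$ were assigned to such a cell $C$, then its neighbour would
carry a point $q$ of norm $O(\Omega^{j-1})$. For large $\Omega$ we would get
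$f(\Omega^jc_j)>f(q)$, contrary to Remark \ref{overlap}. This completes the
induction.

So the rings carry exactly the near points. By (\ref{left}), the form
between a cell and its successor is positive at $(0,0,1)$. For large
$\Omega$, Remark \ref{overlap} thus shows that the height does not decrease
from a cell to its successor. Hence the height is constant on each ring. If
$J_l$ is the set of the rings of height $l$, then
$$|J_l|\,N+\sum_{r\in J_l}a_r=3N+B.$$
Both the sum and $B$ are less than $N$. So $J_l$ is a triple of sum $B$.

\bigskip

{\it From a partition to a covering.}\enspace Let $J_1,\dots,J_m$ be triples
of sum $B$. Assign $\Omega^jc_j$ to $T_j$, and distribute the near points of
height $l$ among the three rings in $J_l$, giving $N+a_r$ points to the
$r$-th ring.

Within a ring, the points differ only in their first coordinate. So the
inequality of Remark \ref{overlap} for a spoke is either void, or it
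prescribes which of the two cells gets the larger first coordinate. The
vectors $(\lambda-1)z_j$ positively span the plane, and so do their images
under a similarity. Hence each ring has spokes pointing upwards and spokes
pointing downwards, and the prescriptions do not form a directed cycle.
We can therefore arrange the points in each ring so that the inequality
holds for all its spokes.

We show that this numbering is covering. Let $s$ bound the norms of the near
points for all $\Omega\ge1$, and let $K$ be the union of the spacers. Three
distinct cells, or two distinct nonadjacent cells, intersect in a cone of
dimension at most one, and such a cone lies in $K$. By Hoffman's bound
\cite{Ho}, the distance of a point from an intersection of finitely many
polyhedral cones is at most a constant times its largest distance from one
of them. So there is a number $D>s$, independent of $\Omega$, with the
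following property. If a point $z$ has distance greater than $D$ from $K$,
then the closed ball of radius $s$ about $z$ meets only one cell, or only
two adjacent cells, and these belong to a ring.

In the first case, this cell $C_i$ contains $z+q_i$. In the second case, the
ball lies in $C_i\cup C_j$ and is divided between these cells by the sign of
$f_{ij}$. Since $f_{ij}(z+q_i)\le f_{ij}(z+q_j)$, we have $z+q_i\in C_i$ or
$z+q_j\in C_j$. Finally, suppose that $z$ has distance at most $D$ from a
spacer $T_j$. For large $\Omega$ the cone $T_j$ contains the ball of radius
$D$ about $\Omega^jc_j$, and hence it contains $z+\Omega^jc_j$. This proves
the claim.

\bigskip

{\it Size of the data.}\enspace The parameters $\theta$, $\kappa$ and
$\rho-1$ are chosen in this order, each sufficiently small. The requirements
on each of them are decided by the signs of polynomially many orientation
determinants. These are polynomials in that parameter with rational
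coefficients of polynomial bit length. By Cauchy's bound we can compute in
polynomial time a positive rational number below all their positive roots,
ignoring polynomials which vanish identically. Thus $\Delta$ and the points
$c_j$ have polynomial bit length.

A numbering fails to be covering if and only if one can select for each $i$
a neighbour $j(i)$ such that the system $f_{ij(i)}(z+q_i)>0$ has a solution
$z\in\RR^3$. This depends only on the signs of the minors of the matrix with
four columns whose rows are $(f,f(q))$, where $f$ runs through all wall
forms and $q$ through $Q$. There are polynomially many such minors. After
multiplication by $\Omega$, they are polynomials in $\Omega$ of polynomial
degree and with coefficients of polynomial bit length. Choose an integer
$\Omega>m$ beyond the Cauchy bounds of the nonzero ones. The covering
numberings for this value are the same as for all larger values, so the
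claim holds for it. Hence $\Delta$ and the point set $-Q$ can be computed in
polynomial time, and the reduction is complete. \epf

\end{document}
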